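\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ot}{\widetilde{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\load}{\mathrm{load}}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\Sample}{\textsc{Sample}}
\newcommand{\Relabel}{\textsc{Relabel}}

\title{Exact Simulation of Particle Systems on Arbitrary Graphs\\
in Sublogarithmic Time per Event}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the exact simulation problem, the vertices of a weighted graph with $n$
vertices and $m$ edges change state through random interactions with their
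neighbours, and the task is to generate these changes with their true joint law.
For the SIS epidemic, the voter model and the Moran process, known algorithms take
polynomial time per change in the worst case. We show that $O(\log n/\log\log n)$
expected time per change suffices on every undirected graph after polynomial
preprocessing, and that polylogarithmic time suffices after near-linear
preprocessing. We also characterise the pairwise interaction rules that can be
simulated this fast from arbitrary configurations: under the OMv conjecture, every
other rule needs $m^{1/2-o(1)}$ time per operation. Further results include an
output-sensitive sampler for SIR outbreaks and a near-linear time approximation
scheme for the Moran fixation probability.
\end{abstract}

\section{Introduction}

Given an undirected graph $G=(V,E,w)$ and a state $\sigma(v)$ for every vertex, a
particle system lets the two ends of each edge $e$ interact at a rate proportional
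to $w_e$. The exact simulation problem is to output the \emph{events}, that is, the
transitions that change $\sigma$, together with their times. It has been studied
since the 1970s~\cite{BKL,Gil}, and it is a basic computational tool for epidemics,
opinion dynamics and evolution on networks~\cite{Lig,MV}.

The known algorithms are of two kinds. The first kind lists the edges on which an
event can happen, and visits the neighbours of a vertex whenever it changes state.
The second kind draws attempts from a larger list and discards the \emph{phantom}
attempts that change nothing. Both can be slow. For the SIS epidemic on a clique
with unit rates, the first visits $\Theta(n)$ neighbours per event and the second
makes $\Theta(n)$ attempts per event. The best bound known to us for all graphs is
$O(\min\{\Delta,\sqrt m\})$ per event, where $\Delta$ is the maximum degree. To our
knowledge it has remained open whether polylogarithmic time is possible on every
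graph.

We answer this question affirmatively. The underlying task is \emph{cut sampling}:
maintain a labelling of the vertices, and on request draw a fresh random edge whose
ends have different labels. For any $k\le\lceil\log n\rceil$, our first data
structure changes a label in $O(n^{1/k})$ time and draws an edge in $O(k)$ time, so
both operations can be done in $O(\log n/\log\log n)$ time; see
Theorem~\ref{thm:fixed}. Its preprocessing time is polynomial. Our second data
structure has near-linear preprocessing time and polylogarithmic operation time,
and it also supports edge insertions and deletions; see Theorem~\ref{thm:dynamic}.

Cut sampling covers all the pairwise rules that one can expect to simulate quickly.
We give a condition on the rule under which it reduces to cut sampling, and prove
that every rule violating the condition needs $m^{1/2-o(1)}$ time per operation
under the OMv conjecture; see Theorem~\ref{thm:dichotomy}. We further show that
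\begin{itemize}
\item an SIR outbreak can be sampled in time near-linear in its expected size,
after near-linear preprocessing;
\item a random minimum spanning tree, the clusters of bond percolation, or a
Swendsen--Wang step can be sampled in $O(n\log n)$ time after preprocessing,
however dense the graph is; and
\item the fixation probability of an advantageous mutant in the Moran process can
be approximated within $1\pm\varepsilon$ in time
$\Ot(m+\Delta\varepsilon^{-2}\log(2/\varepsilon))$.
\end{itemize}

\paragraph{Related Work.}
Selecting the next event from a list takes logarithmic or constant
time~\cite{GB,STP}, so the main cost of list-based methods is the update of the
neighbours. Orienting each edge towards its end of larger degree, as
in~\cite{CN}, reduces this cost to $O(\sqrt m)$. Phantom attempts are used by Cota
and Ferreira~\cite{CF} and by St-Onge et al.~\cite{SYHD}; see also~\cite{GW}. The
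$O(\log\log n)$ bound of~\cite{SYHD} is the cost of one attempt, and the fraction
of phantom attempts is set aside in that analysis. For the Moran process,
Chatterjee, Ibsen-Jensen and Nowak~\cite{CIN} simulate an event in $O(\Delta)$
time. The fastest approximation scheme known to us is due to Goldberg, Lapinskas
and Richerby~\cite{GLR}, and takes
$O(m+\Delta^2\bar d\,\varepsilon^{-2}\log(\bar d/\varepsilon))$ time for average
degree $\bar d$. Fukui and Todo~\cite{FT} perform a Swendsen--Wang step at inverse
temperature $\beta$ in $O(n+\beta w(E))$ time. Sampling in $\Ot(n)$ time after
preprocessing was known for uniform spanning trees~\cite{ALV}.

Linear sketches~\cite{AGM} find an edge leaving a vertex set, but they reuse their
randomness, so successive answers are not independent. Our first data structure
combines the greedy spanner~\cite{ADDJS} with the duality between stretch and
congestion of R\"acke~\cite{Rac} and of Andersen and Feige~\cite{AF}. Our second
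one uses dynamic expander decomposition~\cite{SW,BBG}. Edge sampling inside
expanders appears in van den Brand et al.~\cite{BLN}, where a query supplies a
whole vector and costs $\Omega(n)$ time. The condition in our dichotomy is the one
that governs the sparsification of binary constraint satisfaction
problems~\cite{FK,BZ}, and we take the use of the bipartite double cover from that
line of work.

\section{Preliminaries}\label{sec:prelim}

We define particle systems in Section~\ref{sec:systems} and cut sampling in
Section~\ref{sec:cut}, and recall expander partitions in Section~\ref{sec:exp}.
The lemmas of this section are known, and are proved in Appendix~\ref{app:back} in
the form that we need.

\subsection{Particle Systems}\label{sec:systems}

A \emph{rule} consists of a finite set $\Sigma$ of states, spontaneous rates
$\rho(a\to a')\ge0$ for $a'\ne a$, and pair rates $\rho(ab\to a'b')\ge0$ for
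$(a',b')\ne(a,b)$. A vertex in state $a$ moves to $a'$ at rate $\rho(a\to a')$. For
each edge and each ordering $(u,v)$ of its ends, the states $(a,b)$ of $(u,v)$ move
to $(a',b')$ at rate $w_{uv}\,\rho(ab\to a'b')$. We write
$\rho(a,b)\triangleq\sum_{a',b'}\rho(ab\to a'b')$.

A \emph{simulator} preprocesses $G$ and then supports two operations:
$\textsc{Set}(v,a)$ overwrites the state of $v$, and \textsc{Step} draws the next
event and its waiting time, and applies the event.

\begin{definition}[Rectangular rule]
We write $a\sim b$ if $\rho(a,b)=\rho(b,a)=0$. The rule is \emph{rectangular} if
$a\sim b$, $b\sim c$ and $c\sim d$ imply $a\sim d$.
\end{definition}

In the SIS epidemic (the contact process), an infected vertex infects a susceptible
neighbour along $e$ at rate $w_e$, and becomes susceptible at rate $1$. Here $\sim$
is equality, so the rule is rectangular. The same holds for the voter model and the
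symmetric exclusion process. In the SIR epidemic an infected vertex instead enters
an inert state $R$. This rule is not rectangular, as $S\sim R\sim R\sim I$ but
$S\not\sim I$.

\subsection{Cut Sampling}\label{sec:cut}

For a labelling $\sigma:V\to\{1,\dots,n^{O(1)}\}$, an edge is \emph{cut} if its
ends have different labels. Let $\partial\sigma$ be the set of cut edges, and
$C(\sigma)\triangleq w(\partial\sigma)$.

\begin{definition}[Cut sampler]\label{def:sampler}
A cut sampler supports $\Relabel(v,a)$, which sets $\sigma(v)\gets a$, and \Sample.
If $C(\sigma)=0$, then \Sample\ reports this. Otherwise it returns an edge
$e\in\partial\sigma$, chosen with probability $w_e/C(\sigma)$, and an independent
time $\tau\sim\Exp(C(\sigma))$. This law must hold conditionally on all earlier
operations and answers.
\end{definition}

In other words, \Sample\ returns the first ring among independent Poisson clocks of
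rates $w_e$ on the cut edges. We use two standard tools to implement it.

\begin{lemma}[Thinning, \cite{LS}]\label{lem:thin}
Let $F\subseteq E$ be nonempty. Consider independent trials, each of which lasts an
$\Exp(\Lambda)$ time and, independently of its duration, accepts each $e\in F$ with
probability $w_e/\Lambda$ and otherwise rejects. Then the first accepted edge is
$e$ with probability $w_e/w(F)$, the elapsed time is an independent $\Exp(w(F))$
variable, and the expected number of trials is $\Lambda/w(F)$.
\end{lemma}

\begin{lemma}[Weighted collections, \cite{HMM,MVN}]\label{lem:coll}
After $O(n)$ shared preprocessing, we can maintain any number of collections, each
of at most $n^c$ items with weights in $[n^{-c},n^c]$. Creating an empty
collection, inserting or deleting an item, reading the total weight, and drawing an
item proportionally to its weight all take $O(1)$ expected time.
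\end{lemma}

\subsection{Expander Partitions}\label{sec:exp}

For a set $P$ of edges and disjoint $A,B\subseteq V$, let $w_P(A,B)$ be the weight
of the edges of $P$ between $A$ and $B$. Let $\vol_P(A)$ be the sum of the weighted
degrees in $P$ of the vertices of $A$. We call $P$ a \emph{$\phi$-expander} if
\[
w_P(A,V\setminus A)\ge\phi\cdot\min\{\vol_P(A),\vol_P(V\setminus A)\}
\qquad\text{for all }A\subseteq V.
\]
A vertex \emph{lies in} $P$ if it is an end of an edge of $P$.

\begin{lemma}[\cite{SW,BBG}]\label{lem:partition}
For every constant $c$ there are $\phi=1/\log^{O(1)}n$ and an algorithm that
maintains a partition of $E$ into \emph{pieces} under $n^2$ adaptively chosen edge
insertions and deletions. With probability at least $1-n^{-c}$, at all times every
piece is a $\phi$-expander and every vertex lies in $\Ot(1)$ pieces, and the
initialisation and the first $T$ updates take $\Ot(n+m+T)$ time. This includes
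listing the edges that move between pieces.
\end{lemma}

\subsection{Convention \& Assumption}

Graphs are simple, and their weights lie in $[1/W,W]$ for some $W=n^{O(1)}$. The
rule is fixed and constants may depend on it. An infection rate that varies with
$n$ is absorbed into the weights. We write $\log$ for $\log_2$, and $\Ot$ hides
powers of $\log n$.

As is usual for continuous-time simulation, we use a RAM with $O(\log n)$-bit words
and exact real arithmetic, in which a uniform or exponential variable is drawn in
unit time. Only reals of polynomial magnitude are rounded to integers. Dictionary
operations take $O(1)$ expected time by hashing. The user of a data structure may
choose each operation as a function of all earlier answers, but does not observe
its memory or its running time.

\section{Cut Sampling on a Fixed Graph}\label{sec:fixed}

This section presents a cut sampler that watches only a sparse random subgraph
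$H$. Each edge of $G$ is registered along a short path of $H$. If the edge is cut,
then so is some edge of its path, and it can be recovered from there.

\begin{theorem}[\textbf{Main Result 1}]\label{thm:fixed}
For every graph $G$ and integer $1\le k\le\lceil\log n\rceil$ there is a cut
sampler with the following performance.
\begin{itemize}
\item \underline{Initialisation}: it is built in time polynomial in $n$.
\item \underline{Label Updates}: \Relabel\ takes $O(n^{1/k})$ expected time.
\item \underline{Sampling}: \Sample\ takes $O(k)$ expected time.
\end{itemize}
The bounds hold for each operation, conditionally on all earlier operations and
answers. For $k=\lceil2\log n/\log\log n\rceil$, both are $O(\log n/\log\log n)$.
\end{theorem}

Notice that neither bound depends on the degrees or on $C(\sigma)$. A single label
change can move $n-1$ edges into or out of the cut, so the sampler cannot keep a
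list of the cut edges. Rejection sampling from $E$ is also too slow, since the cut
may consist of one edge.

\subsection{Analysis for the Initialisation}

\begin{definition}[Routing]
A \emph{$k$-routing} of $G$ consists of a subgraph $H$, an orientation of $H$ with
out-degrees at most $n^{1/k}+1$, and, for every $e\in E$, a path $P_e$ in $H$ that
has at most $2k-1$ edges and joins the ends of $e$. The path need not respect the
orientation. The \emph{load} of $f\in E$ is
$\load(f)\triangleq\sum_{e:\,f\in P_e}w_e$.
\end{definition}

Any one routing of a dense graph overloads some edges, but this can be avoided on
average.

\begin{lemma}\label{lem:routing}
In polynomial time we can draw a random $k$-routing such that
$\E[\load(f)]\le6k\,w_f$ for every $f\in E$.
\end{lemma}

The initialisation draws one such routing and keeps it forever. For each edge $f$
of $H$ it stores a collection $L_f$ of all pairs $(e,i)$ such that $f$ is the $i$th
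edge of $P_e$, where $(e,i)$ has weight $w_e$. The total weight of $L_f$ is
$\load(f)$.

\subsection{Analysis for Updates and Sampling}

For a vertex $v$ and a label $a$, the \emph{bucket} $B(v,a)$ is the collection of
arcs $u\to v$ of $H$ with $\sigma(u)=a$, weighted by their loads. A global
collection $\mathcal G$ holds the nonempty buckets $B(v,a)$ with $a\ne\sigma(v)$,
weighted by their totals. An arc belongs to a bucket of $\mathcal G$ exactly when
it is cut. Hence the total weight of $\mathcal G$ is
\begin{equation}\label{eq:Lambda}
\Lambda(\sigma)\triangleq\sum_{f\in\partial\sigma}\load(f).
\end{equation}

To change the label of $v$ from $a$ to $b$, we move each arc $v\to x$ from $B(x,a)$
to $B(x,b)$, and refresh the entries of these buckets in $\mathcal G$. The arcs
entering $v$ are handled all at once, by refreshing the entries of $B(v,a)$ and
$B(v,b)$. This takes $O(n^{1/k})$ collection operations.

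If $\Lambda(\sigma)=0$, then \Sample\ reports an empty cut. Otherwise it repeats
the following trial until one accepts.
\begin{enumerate}
\item Advance a clock by an $\Exp(\Lambda(\sigma))$ time. Draw a bucket from
$\mathcal G$, an arc $f$ from the bucket, and a pair $(e,i)$ from $L_f$.
\item Reject if $e$ is not cut.
\item Inspect the edges $i-1,i-2,\dots,1$ of $P_e$ in this order, and reject as
soon as one of them is cut. If none is cut, return $e$ and the clock.
\end{enumerate}

\begin{lemma}\label{lem:trial}
For every routing and labelling, \Sample\ has the law required by
Definition~\ref{def:sampler}. If $C(\sigma)>0$, its expected time is
$O(k+\Lambda(\sigma)/C(\sigma))$.
\end{lemma}

For a given routing, some labellings have a large ratio
$\Lambda(\sigma)/C(\sigma)$, and the labelling does depend on our earlier answers.
However, by Lemma~\ref{lem:trial} the law of those answers is the same for every
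routing, so they carry no information about it.

\begin{lemma}\label{lem:hidden}
Let $\mathcal H$ be the sequence of operations and answers before a given
operation, and let $\sigma$ be the labelling at that time. Then
$\E[\Lambda(\sigma)\mid\mathcal H]\le6k\,C(\sigma)$.
\end{lemma}

Lemmas~\ref{lem:routing}, \ref{lem:trial} and~\ref{lem:hidden} give
Theorem~\ref{thm:fixed}. Their proofs are in Appendix~\ref{app:fixed}.

\section{Cut Sampling on a Dynamic Graph}\label{sec:dynamic}

We now replace the routing by an expander partition. This costs some logarithmic
factors, and in return the initialisation is fast and the graph may change.

\begin{theorem}[\textbf{Main Result 2}]\label{thm:dynamic}
There is a cut sampler that also supports edge insertions and deletions, with the
following performance.
\begin{itemize}
\item \underline{Initialisation}: it is built in $\Ot(n+m)$ expected time.
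\item \underline{Operations}: any sequence of $T$ edge updates and calls to
\Relabel\ and \Sample\ takes $\Ot(n+m+\E[T])$ expected time in total.
\end{itemize}
\end{theorem}

Thus a trajectory with $T$ events is generated in time near-linear in the size of
the input and the output. The edge updates may depend on the trajectory, as they do
in models where a network and an epidemic evolve together.

\subsection{Analysis for the Initialisation}

We build the partition of Lemma~\ref{lem:partition}. The vertices of a piece $P$
that share a label form a \emph{class} of $P$. A class is \emph{minor} if its
volume is at most $\vol_P(V)/2$, so at most one class of $P$ is not minor. Let
$\Lambda_P$ be the total volume of the minor classes.

\begin{lemma}\label{lem:minor}
Every cut edge of $P$ has an end in a minor class. If $P$ is a $\phi$-expander,
then $\Lambda_P\le(2/\phi)\,w(P\cap\partial\sigma)$.
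\end{lemma}

We store three kinds of collections. For each piece $P$ and vertex $v$, one holds
the edges of $P$ at $v$. For each class of $P$, one holds its vertices, weighted by
their degrees in $P$. A global collection holds the minor classes of all pieces,
weighted by their volumes. Each piece also keeps its class volumes in a heap.

\subsection{Analysis for Updates and Sampling}

Moving an edge into or out of a piece, or relabelling one of its vertices, changes
the volume of at most two classes. It changes the minor status of at most two
classes, which the heap identifies. Hence it costs $\Ot(1)$ time per piece.

Let $\Lambda\triangleq\sum_P\Lambda_P$. A trial of \Sample\ lasts an
$\Exp(\Lambda)$ time, and draws a minor class, a vertex of that class, and an edge
$e$ of the piece at that vertex. It rejects if $e$ is not cut. Otherwise it accepts
with probability $1/j$, where $j\in\{1,2\}$ is the number of ends of $e$ in minor
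classes of its piece. By Lemma~\ref{lem:minor}, at most $2/\phi$ trials are needed
in expectation. Appendix~\ref{app:dynamic} completes the proof, including the
unlikely case that the partition algorithm fails.

\section{Simulation of Particle Systems}\label{sec:sim}

The \emph{OMv conjecture}~\cite{HKNS} states that no randomised algorithm
multiplies an $n\times n$ Boolean matrix by $n$ vectors, given one at a time, in
total time $O(n^{3-\varepsilon})$ for a constant $\varepsilon>0$. The lower bound
below assumes it in the machine model of Section~\ref{sec:prelim}. All proofs for
this section are in Appendix~\ref{app:sim}.

\begin{theorem}[\textbf{Main Result 3}]\label{thm:dichotomy}
Fix a rule.
\begin{enumerate}
\item \underline{Rectangular Rules}: there is a simulator with polynomial
preprocessing and $O(\log n/\log\log n)$ expected time per operation. There is also
one that performs the preprocessing and $T$ operations, which may include edge
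updates, in $\Ot(n+m+T)$ expected time.
\item \underline{Other Rules}: there is a simulator with $O(\sqrt m)$ expected time
per operation. Under the OMv conjecture, for every $\varepsilon>0$ there is no
simulator that, after polynomial preprocessing, performs any $T$ operations in
$O(T\,m^{1/2-\varepsilon})$ expected time.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:voter}
Some models have rates that depend on the direction of an edge. In the usual voter
model, each vertex $v$ of unweighted degree $d_v$ copies a random neighbour at rate
$1$. In the Moran process, each vertex overwrites a random neighbour at a rate
equal to its fitness, which is a constant $r$ for mutants and $1$ otherwise. In
both cases events happen only on cut edges, and the rate on a cut edge $uv$ is
within a constant factor of $w_{uv}\triangleq1/d_u+1/d_v$. By thinning,
Theorems~\ref{thm:fixed} and~\ref{thm:dynamic} simulate both models on a fixed
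graph with $O(1)$ expected operations per event. The number of opinions in the
voter model may be as large as $n$.
\end{remark}

\subsection{SIR Outbreaks}

The lower bound applies to the SIR epidemic, because \textsc{Set} can place the
recovered vertices adversarially. It does not apply when they are produced by the
epidemic itself.

\begin{theorem}\label{thm:sir}
After $\Ot(n+m)$ preprocessing, the following can be done any number of times.
Given a nonempty set of infected vertices, with all others susceptible, we sample
the entire SIR trajectory exactly in $\Ot(\E[K])$ expected time, where $K$ is the
number of vertices that are ever infected.
\end{theorem}

The reason is that a vertex with heavy edges to susceptible neighbours is likely to
infect one before it recovers. Edges between $S$ and $R$ therefore have small total
weight, and the edges between $S$ and $I$ behave almost like a cut.

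\subsection{Further Applications}

A \emph{Swendsen--Wang step} for the $q$-colour Potts model retains each
monochromatic edge $e$ independently with probability $1-e^{-\beta w_e}$, and gives
each resulting component an independent uniform colour.

\begin{corollary}\label{cor:perc}
Let $q$ be a constant and $\beta>0$. After polynomial preprocessing, each of the
following takes $O(n\log n)$ expected time:
\begin{enumerate}
\item sampling the minimum spanning forest for independent edge lengths
$\Exp(w_e)$;
\item sampling the components of the subgraph that retains each edge independently
with probability $1-e^{-\beta w_e}$;
\item each step of the Swendsen--Wang chain started from a constant colouring.
\end{enumerate}
After $\Ot(n+m)$ preprocessing, $N$ samples or steps take $\Ot(m+Nn)$ expected
time.
\end{corollary}

The \emph{fixation probability} of the Moran process is the probability that a
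single mutant, placed at a uniformly random vertex, eventually takes over the
graph.

\begin{corollary}\label{cor:moran}
Fix $r>1$. Given a connected unweighted graph and $\varepsilon\in(0,1)$, we can
approximate the fixation probability within a factor $1\pm\varepsilon$, with
probability at least $2/3$, in time
$\Ot(m+\Delta\varepsilon^{-2}\log(2/\varepsilon))$.
\end{corollary}

Compared with~\cite{GLR}, the cut sampler saves a factor $\Delta$ in the second
term, and a sequential stopping rule saves the factor $\bar d$.

\section{Conclusion}

Every rectangular particle system can be simulated exactly, on every undirected
graph, in sublogarithmic time per event. Under the OMv conjecture, no other
pairwise rule admits even a subpolynomial bound from arbitrary configurations. Our
results are theoretical, and we have not implemented the algorithms.

We do not know whether the bound $O(\log n/\log\log n)$ is optimal, or whether it
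can be achieved with near-linear preprocessing. It is also open to extend the
dichotomy to interactions among three or more vertices.

\appendix

\section{Additional Background Knowledge}\label{app:back}

Section~\ref{app:sampling} proves the two sampling lemmas, and
Section~\ref{app:exp} derives the expander partition from published results.

\subsection{Thinning and Weighted Collections}\label{app:sampling}

\begin{proof}[Proof of Lemma~\ref{lem:thin}]
The ends of the trials form a Poisson process of rate $\Lambda$ with independent
marks. The trials that accept $e$ therefore form a Poisson process of rate $w_e$,
and these processes are independent. The number of trials up to the first
acceptance is geometric with parameter $w(F)/\Lambda$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:coll}]
We rescale the weights to be at least $1$, and keep their sum explicitly. Group $j$
is an array of the $N_j$ items with weights in $(2^{j-1},2^j]$. Suppose that we can
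draw $j$ proportionally to $N_j2^j$. We then pick a uniform member of group $j$,
accept it with probability equal to its weight divided by $2^j$, and restart on
rejection. This is exact and takes at most two rounds in expectation.

The nonempty groups form a derived collection of $O(\log n)$ items with
polynomially bounded weights $N_j2^j$, and an update changes one derived item. We
apply the same reduction to it. It remains to draw $j\in\{0,\dots,J\}$
proportionally to $N_j2^j$ when $\sum_jN_j\le J$, for some $J=\Theta(\log n)$.

We pack these counts consecutively into fields of $O(\log\log n)$ bits, and keep a
bit mask of the nonzero ones. The largest $j^*$ with $N_{j^*}>0$ is found by $O(1)$
table look-ups. Let $L=\lceil2\log J\rceil$. The counts with $j^*-L<j\le j^*$ occupy
$O((\log\log n)^2)$ bits. For each of their $n^{o(1)}$ possible values we
precompute an alias table~\cite{Wal}. It gives each such $j$ the weight
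$N_j2^{j-j^*}$, and gives an extra outcome the weight $J2^{-L}\le1/J$. The extra
weight is at least $\sum_{j\le j^*-L}N_j2^{j-j^*}$. On the extra outcome we scan
all counts, return each $j\le j^*-L$ with probability $N_j2^{j-j^*}/(J2^{-L})$, and
otherwise restart. The scan takes $O(J)$ time and has probability at most $1/J$.

Arrays and packed words are stored in a dictionary, with absent words read as zero,
so an empty collection needs no initialisation.
\end{proof}

\subsection{Expander Partitions}\label{app:exp}

We use the following two results on unweighted graphs with at most $n$ vertices.

\begin{lemma}[{\cite[Theorems 1.2 and 1.3]{SW}}]\label{lem:SW}
\leavevmode
\begin{enumerate}
\item Given a graph with $m'$ edges and $\phi_0\in(0,1)$, we can find in
$O(m'\log^4n/\phi_0)$ time, with high probability, a partition of its vertices into
parts that induce $\phi_0$-expanders, with $O(\phi_0m'\log^3n)$ edges between
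different parts.\footnote{As usual, we set the logarithmic parameters of the
algorithm according to $n$ rather than $m'$. The failure probability is then
$n^{-c}$ for any chosen constant $c$, also when $m'$ is small.}
\item Let a $\phi_0$-expander with $m'$ edges undergo $i\le\phi_0m'/10$ online edge
deletions. In total time $O(i\log n/\phi_0^2)$ we can deterministically maintain a
growing set of \emph{pruned} vertices, of volume at most $8i/\phi_0$, such that the
other vertices induce a $(\phi_0/6)$-expander in the current graph.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:partition}]
We follow~\cite{BBG}. The $O(\log n)$ weight classes $(2^{j-1},2^j]$ are handled
separately as unweighted graphs, which loses a factor $2$ in the expansion. Choose
$\phi_0=\Theta(\log^{-3}n)$ so that part~1 of Lemma~\ref{lem:SW} leaves at most half
of the edges between parts. By repeating it on the remaining edges, we split any
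edge set $F$ in $\Ot(|F|)$ time into $O(\log n)$ layers of vertex-disjoint
$\phi_0$-expanders.

The edges are kept in levels $F_0,\dots,F_{\lceil2\log n\rceil}$ with
$|F_i|\le2^i$, and each level is split in this way when it is built. To insert an
edge, we find the least $i$ with $1+|F_0|+\dots+|F_i|\le2^i$. We move the new edge
and all lower levels into $F_i$, and rebuild $F_i$. By minimality, more than
$2^{i-1}$ edges move up or are new, and they pay for the rebuild. An inserted edge
moves up $O(\log n)$ times, so an insertion costs $\Ot(1)$ amortised time. The
initial edges are inserted one by one.

A deletion is passed to the pruning algorithm of its piece. We remove the edges at
newly pruned vertices from the piece, and insert them again. If the deletion would
exceed the limit $\phi_0m'/10$, we instead dissolve the piece and insert all its
remaining edges again. In both cases there are $O(1/\phi_0)$ amortised insertions
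per deletion.

Each piece is thus a $(\phi_0/12)$-expander, and a vertex lies in at most one piece
per weight class, level and layer. There are polynomially many calls to part~1,
each with fresh randomness, so a union bound gives the stated probability.
\end{proof}

\section{Omitted Detail from Section~\ref{sec:fixed}}\label{app:fixed}

Throughout this section $h\triangleq2k-1$, and we assume $m\ge2$.

\subsection{The Initialisation Step}

We first find one routing that is good for a given length function.

\begin{lemma}\label{lem:greedy}
Given lengths $\ell_e>0$, we can find in polynomial time a $k$-routing with
$\sum_f\ell_f\load(f)\le h\sum_e\ell_ew_e$.
\end{lemma}

\begin{proof}
Start with $H$ empty and scan the edges in order of increasing length. If $H$ has a
path of at most $h$ edges between the ends of $e$, let $P_e$ be such a path.
Otherwise add $e$ to $H$ and let $P_e=e$. Every $f\in P_e$ has $\ell_f\le\ell_e$,
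so
\[
\sum_f\ell_f\load(f)=\sum_ew_e\sum_{f\in P_e}\ell_f\le h\sum_e\ell_ew_e.
\]
By construction $H$ has no cycle of at most $2k$ edges. Consider a subgraph of $H$
with minimum degree $\delta\ge2$. The non-backtracking walks of length $k$ from one
of its vertices have distinct ends, so $(\delta-1)^k\le n$. Hence every subgraph of
$H$ has a vertex of degree at most $n^{1/k}+1$. We obtain the orientation by
repeatedly removing such a vertex and directing its remaining edges away from it.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:routing}]
We use multiplicative weights with the step size of~\cite{GK}. Let $y^1_f=1$ for
all $f\in E$. In round $t$, let $R_t$ be the routing of Lemma~\ref{lem:greedy} for
the lengths $y^t_f/w_f$, and set
\[
x^t_f=\frac{\load_{R_t}(f)}{w_f},\qquad
\eta_t=\frac1{\max_fx^t_f},\qquad
y^{t+1}_f=y^t_f\,(1+\eta_tx^t_f).
\]
We stop after the first round $T$ for which
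$Z\triangleq\sum_{t\le T}\eta_t\ge(\ln m)/h$, and return $R_t$ with probability
$\eta_t/Z$.

Lemma~\ref{lem:greedy} gives $\sum_fy^t_fx^t_f\le h\sum_fy^t_f$. By induction,
\begin{equation}\label{eq:mwu}
\sum_fy^{t+1}_f\le m\cdot\exp\Big(h\sum_{s\le t}\eta_s\Big).
\end{equation}
Since $1+z\ge2^z$ for $z\in[0,1]$, every edge $f$ satisfies
\[
2^{\sum_t\eta_tx^t_f}\le y^{T+1}_f\le m\,e^{hZ}\le e^{2hZ}.
\]
Therefore $\E[\load(f)]/w_f=\sum_t\eta_tx^t_f/Z\le2h/\ln2\le6k$.

Each round doubles at least one $y_f$. By \eqref{eq:mwu} and the stopping rule,
$y^T_f\le m^2$ for every $f$. Hence $T\le2m\log m+1$, and the running time is
polynomial.
\end{proof}

\subsection{The Sampling Step}

\begin{proof}[Proof of Lemma~\ref{lem:trial}]
The path of a cut edge contains a cut edge, and every edge of $H$ is an edge of
$G$. So $\Lambda(\sigma)=0$ if and only if $C(\sigma)=0$. Assume that both are
positive, and write $\Lambda$ and $C$ for them.

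Step~1 draws a cut arc $f$ with probability $\load(f)/\Lambda$. It therefore draws
$(e,i)$ with probability $w_e/\Lambda$ if the $i$th edge of $P_e$ is cut, and never
otherwise. Steps~2 and~3 accept exactly when $e$ is cut and $i$ is the first cut
position of $P_e$. A trial thus accepts each cut edge $e$ with probability
$w_e/\Lambda$, and Lemma~\ref{lem:thin} gives the required law.

Steps~1 and~2 take $O(1)$ expected time. For Step~3, fix a cut edge $e$, let
$i_1<\dots<i_s$ be the cut positions of $P_e$, and put $i_0=0$. On the pair
$(e,i_j)$, Step~3 inspects at most $i_j-i_{j-1}$ edges. These numbers sum to at most
$h$. Hence the expected cost of a trial is
\[
O\Big(1+\sum_{e\in\partial\sigma}\frac{w_e}{\Lambda}\,h\Big)
=O\Big(1+\frac{hC}{\Lambda}\Big).
\]
The expected number of trials is $\Lambda/C$, so Wald's identity bounds the total
by $O(\Lambda/C+h)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hidden}]
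Condition on the routing $R$. Each operation is chosen from the earlier operations
and answers and the user's own randomness. By Lemma~\ref{lem:trial}, the
conditional law of each answer depends only on the current labelling. By induction
on the number of operations, the law of $\mathcal H$ given $R$ does not depend on
$R$. So $R$ is independent of $\mathcal H$, which determines $\sigma$. By
\eqref{eq:Lambda} and Lemma~\ref{lem:routing},
\[
\E[\Lambda(\sigma)\mid\mathcal H]=\sum_{f\in\partial\sigma}\E[\load(f)]
\le6k\,C(\sigma).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
The initialisation is polynomial by Lemma~\ref{lem:routing}. All loads and bucket
totals are polynomially bounded, so Lemma~\ref{lem:coll} applies and \Relabel\
takes $O(n^{1/k})$ expected time. Lemmas~\ref{lem:trial} and~\ref{lem:hidden} give
the correctness and the $O(k)$ bound for \Sample. Finally,
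$k\ge2\log n/\log\log n$ implies $n^{1/k}\le\sqrt{\log n}$.
\end{proof}

\section{Omitted Detail from Section~\ref{sec:dynamic}}\label{app:dynamic}

\begin{proof}[Proof of Lemma~\ref{lem:minor}]
The ends of a cut edge lie in different classes, and at most one class is not
minor. A minor class $A$ of a $\phi$-expander satisfies
$\phi\,\vol_P(A)\le w_P(A,V\setminus A)$. Summing over the minor classes counts
each cut edge at most twice.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dynamic}]
A trial draws an edge $e$ with probability $jw_e/\Lambda$, where $j$ is its number
of ends in minor classes. If $e$ is cut, then $j\ge1$, so the trial accepts $e$
with probability $w_e/\Lambda$. If $\Lambda=0$, the cut is empty. By
Lemma~\ref{lem:thin}, the answer has the correct law whether or not the pieces are
expanders.

We divide the operations into phases of $n^2$, and rebuild everything at the start
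of each phase. A rebuild costs $\Ot(n^2)$, which is paid for by the preceding
phase. We add two safeguards. If a call to \Sample\ makes $n^2$ trials without
accepting, it scans all edges and draws the edge and the remaining time directly.
This is exact by memorylessness, and costs no more than the trials did. If the
partition algorithm exceeds its time bound, we answer by scanning for the rest of
the phase. A phase then always takes polynomial expected time.

Conditionally on the past, the guarantees of Lemma~\ref{lem:partition} hold
throughout a phase with probability $1-n^{-c}$. For large $c$, the other case
contributes $O(1)$ expected time per phase. While the guarantees hold, an edge
update causes $\Ot(1)$ amortised edge moves, and \Relabel\ affects $\Ot(1)$ pieces.
Each of these changes costs $\Ot(1)$ time. Moreover $\Lambda\le2C(\sigma)/\phi$ by
Lemma~\ref{lem:minor}, so \Sample\ takes $O(1/\phi)$ expected time.
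\end{proof}

\section{Omitted Detail from Section~\ref{sec:sim}}\label{app:sim}

Section~\ref{app:dich} proves the dichotomy, Section~\ref{app:sir} treats SIR
outbreaks, and Section~\ref{app:cor} proves the two corollaries.

\subsection{Proof of Theorem~\ref{thm:dichotomy}}\label{app:dich}

In all our simulators, one collection holds the vertices with positive spontaneous
rate, weighted by that rate. \textsc{Step} draws the next spontaneous event and,
independently, the next pair event, and applies the earlier of the two. This is
exact by memorylessness. It remains to draw the pair event.

\begin{proof}[Proof of the first statement]
Let $G'$ be the graph on $V\times\{0,1\}$ that has an edge $(u,0)(v,1)$ of weight
$w_{uv}$ for each ordering $(u,v)$ of each edge of $G$. Put
$N(a)\triangleq\{b:a\sim b\}$. We label $(u,0)$ by $N(\sigma(u))$. We label $(v,1)$
by $N(a)$ for any $a\sim\sigma(v)$, or by a new symbol if no such $a$ exists.

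This is well defined. If $a\sim b$, $a'\sim b$ and $c\in N(a')$, then
$a\sim b\sim a'\sim c$, so $c\in N(a)$. By symmetry $N(a)=N(a')$.

If $\sigma(u)\sim\sigma(v)$, then $(u,0)$ and $(v,1)$ both have the label
$N(\sigma(u))$. Conversely, if their labels agree, then $N(\sigma(u))=N(a)$ for some
$a\sim\sigma(v)$, and so $\sigma(v)\in N(\sigma(u))$. Thus $(u,0)(v,1)$ is cut if
and only if $\sigma(u)\not\sim\sigma(v)$.

We run a cut sampler on $G'$. Let $\rho_{\max}$ and $\rho_{\min}$ be the largest
and smallest positive values of $\rho(a,b)$. We call \Sample\ repeatedly, adding up
the times, and accept an edge $(u,0)(v,1)$ with probability
$\rho(\sigma(u),\sigma(v))/\rho_{\max}$. We then divide the total time by
$\rho_{\max}$, and choose the new states proportionally to their rates. By
Lemma~\ref{lem:thin} this is the next pair event.

The cut edges of $G'$ come in pairs of equal weight, one for each ordering, and at
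least one ordering has rate at least $\rho_{\min}$. So each call is accepted with
probability at least $\rho_{\min}/(2\rho_{\max})$. A state change needs two calls
to \Relabel, and an edge update in $G$ needs two edge updates in $G'$. The
statement follows from Theorems~\ref{thm:fixed} and~\ref{thm:dynamic}.
\end{proof}

\begin{proof}[Proof of the second statement]
For the upper bound, orient every edge towards its end of larger unweighted degree,
breaking ties arbitrarily. A vertex of out-degree $D$ has $D$ neighbours of degree
at least $D$, so $D\le\sqrt{2m}$. Let $B(v,a)$ hold the arcs $u\to v$ with
$\sigma(u)=a$, weighted by $w$. In a global collection, give this bucket its total
weight multiplied by $\rho(a,\sigma(v))+\rho(\sigma(v),a)$, omitting it if the
product is zero. A pair event is then drawn in $O(1)$ expected time, and a state
change needs $O(\sqrt m+|\Sigma|)$ collection operations.

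For the lower bound we use the following consequence of the OMv
conjecture~\cite[Theorem~2.4]{HKNS}. After polynomial preprocessing of an
$n\times n$ Boolean matrix $M$, no algorithm computes the Boolean products
$x^{\top}My$ for $n$ online pairs $(x,y)$ in time $O(n^{3-\varepsilon})$ with error
probability at most $1/3$.

Take states with $a\sim b\sim c\sim d$ and $a\not\sim d$. Build a bipartite graph on
vertices $u_1,\dots,u_n$ and $v_1,\dots,v_n$, with an edge $u_iv_j$ of weight $n^3$
whenever $M_{ij}=1$. Given $(x,y)$, set $u_i$ to $a$ if $x_i=1$ and to $c$
otherwise. Set $v_j$ to $d$ if $y_j=1$ and to $b$ otherwise. Call \textsc{Step},
and answer $1$ if it returns a pair event.

The pairs $(a,b)$, $(c,b)$ and $(c,d)$ admit no transition, so the answer is
correct when $x^{\top}My=0$. Otherwise the pair events have total rate
$\Omega(n^3)$ and the spontaneous ones have total rate $O(n)$, so the answer is
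wrong with probability $O(n^{-2})$. The $n$ queries use $O(n^2)$ operations on a
graph with $m\le n^2$. For $\varepsilon<1/2$, a simulator as in the statement would
answer them in $O(n^{3-2\varepsilon})$ expected time. Stopping it after ten times
that long gives a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sir}}\label{app:sir}

We compute the partition of Lemma~\ref{lem:partition} once. If the algorithm
exceeds its time bound, we use $E$ as a single piece. Let $S_t,I_t,R_t$ be the sets
of susceptible, infected and recovered vertices at time $t$, and put
\[
A_t\triangleq I_t\cup R_t,\qquad
\mu_P(t)\triangleq\min\{\vol_P(I_t),\vol_P(S_t)\}.
\]
Each piece $P$ makes attempts at rate $\mu_P(t)$. An attempt takes whichever of
$I_t$ and $S_t$ attains the minimum. It draws a vertex of that set proportionally
to its degree in $P$, and then an edge of $P$ at that vertex proportionally to its
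weight. It causes an infection if the edge joins $I_t$ and $S_t$. Such an edge $e$
has exactly one end in the chosen set, so it transmits at rate $w_e$, as required.
Each infected vertex recovers at rate $1$.

With Lemma~\ref{lem:coll}, an attempt costs $O(1)$ expected time, and a state change
costs $O(1)$ expected time per piece containing the vertex. Resetting the structure
after the outbreak takes $K$ state changes. The expected number of attempts is
$\E\int_0^\infty\sum_P\mu_P(t)\,dt$, and it remains to bound this quantity.

For a vertex $u$ that is ever infected, let $Y_{P,u}$ be the value of
$w_P(\{u\},S_t)$ at the time when $u$ recovers. Let $Y_P\triangleq\sum_uY_{P,u}$ and
$Y\triangleq\sum_PY_P$. Since $S_t$ only shrinks,
\begin{equation}\label{eq:SR}
w_P(R_t,S_t)\le Y_P\qquad\text{for all }t.
\end{equation}
Every infected vertex recovers at rate $1$, and infections happen at total rate
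$w(I_t,S_t)$. Hence
\begin{equation}\label{eq:EY}
\E[Y]=\E\int_0^\infty w(I_t,S_t)\,dt=\E[K]-|I_0|\le\E[K].
\end{equation}
For the analysis, give each of the $n$ vertices an $\Exp(1)$ infectious period in
advance, and let $D$ be the longest one.

\begin{lemma}\label{lem:sirpiece}
If $P$ is a $\phi$-expander, then every trajectory satisfies
\[
\int_0^\infty\mu_P(t)\,dt\le\frac2\phi\int_0^\infty w_P(I_t,S_t)\,dt
+\frac{6DY_P}{\phi}.
\]
\end{lemma}

\begin{proof}
Let $\theta\triangleq2Y_P/\phi$ and
$\nu(t)\triangleq\min\{\vol_P(A_t),\vol_P(S_t)\}$. Each time $t$ falls into at least
one of three cases.

\emph{Case 1: $\nu(t)\ge\theta$.} By expansion and \eqref{eq:SR},
\[
w_P(I_t,S_t)\ge\phi\,\nu(t)-Y_P\ge\frac\phi2\,\nu(t)\ge\frac\phi2\,\mu_P(t).
\]
These times contribute at most the first term of the bound.

\emph{Case 2: $\vol_P(A_t)<\theta$.} The set $A_t$ only grows, so the vertices
infected at such times have total volume less than $\theta$. Each stays infected
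for at most $D$ time. Since $\mu_P(t)\le\vol_P(I_t)$, these times contribute at most
$\theta D$.

\emph{Case 3: $\vol_P(S_t)<\theta$.} These times form an interval $[t_0,\infty)$.
The part $[t_0,t_0+D]$ contributes at most $\theta D$, because
$\mu_P(t)\le\vol_P(S_t)$. For $t>t_0+D$ we have $I_t\subseteq S_{t_0}$, so the rest
contributes at most $D\,\vol_P(S_{t_0})\le\theta D$.

Cases 2 and 3 together contribute at most $3\theta D=6DY_P/\phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sir}]
Suppose first that the partition has the guarantees of Lemma~\ref{lem:partition}.
By Lemma~\ref{lem:sirpiece} and \eqref{eq:EY}, the expected number of attempts is at
most $(2\,\E[K]+6\,\E[DY])/\phi$. We always have $Y\le w(E)\le n^2W$, and
$\mathbb P[D>z]\le ne^{-z}$. For a large enough constant $c'$, this gives
\[
\E[DY]\le c'\ln n\cdot\E[Y]+n^2W\cdot\E\big[D\,\mathbf 1_{D>c'\ln n}\big]
=O(\E[K]\log n).
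\]
The expected time is therefore $\Ot(\E[K])$.

For an arbitrary partition, the expected number of attempts is at most
$\E\int\vol_E(I_t)\,dt\le2w(E)$, so the expected time is polynomial. This case has
probability at most $n^{-c}$, and contributes $O(1)$ for large $c$.
\end{proof}

\subsection{Proofs of the Corollaries}\label{app:cor}

\begin{proof}[Proof of Corollary~\ref{cor:perc}]
We use Theorem~\ref{thm:fixed} with $k=\lceil\log n\rceil$, so that \Relabel\ costs
$O(1)$ and \Sample\ costs $O(\log n)$. The last claim follows in the same way from
Theorem~\ref{thm:dynamic}.

Give each edge a Poisson clock of rate $w_e$. Start with singleton clusters, and
merge two clusters whenever a clock between them rings. We label the vertices by
their clusters, so \Sample\ gives the next merge, and we relabel the smaller of the
two clusters. There are at most $n$ calls to \Sample\ and $O(n\log n)$ calls to
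\Relabel. This process is Kruskal's algorithm on the first ring times, which proves
item~1. The clusters at time $\beta$ are those of item~2.

For a Swendsen--Wang step from a colouring $\chi$, we run the same process until
time $\beta$, but ignore the rings of bichromatic edges. These edges always join
different clusters, so they cause $\beta C(\chi)$ extra calls to \Sample\ in
expectation. It suffices to show that $b_t\triangleq\E[\beta C(\chi_t)]\le(q-1)n$
for the colouring $\chi_t$ after $t$ steps.

We argue as in the sampling lemma of~\cite{KKT}. Let $M(s)$ be the weight of the
monochromatic edges between different clusters at time $s$. It is the rate of
merges and it never increases, so
\[
\E[\beta M(\beta)]\le\E\int_0^\beta M(s)\,ds\le n-1.
\]
An edge between different clusters becomes bichromatic with probability $1-1/q$,
and an edge inside a cluster never does. Hence $b_{t+1}\le(1-1/q)(b_t+n)$. Since
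$b_0=0$, the claim follows by induction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:moran}]
We use Theorem~\ref{thm:dynamic} with $w_{uv}=1/d_u+1/d_v$. Suppose that \Sample\
returns the edge $uv$, where $u$ is the mutant. We make $v$ a mutant with
probability $1/(d_uw_{uv})$, make $u$ a non-mutant with probability
$1/(rd_vw_{uv})$, and otherwise sample again. This generates the next event of the
Moran process with at most $r$ calls in expectation.

For the set $X$ of mutants, let $\psi(X)\triangleq\sum_{v\in X}1/d_v$ be the
potential of~\cite{DGM}. Given that the next event is on the edge $uv$, the
expected increase of $\psi$ is
\begin{equation}\label{eq:drift}
\frac{(r-1)/(d_ud_v)}{r/d_u+1/d_v}=\frac{r-1}{rd_v+d_u}\ge\frac{r-1}{(r+1)\Delta}.
\end{equation}
By~\cite[Lemma~6]{Gia}, which is reproved in~\cite{GLR}, the process started from
$X$ fixates with probability at least $1-r^{-\psi(X)}$. In particular, the fixation
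probability $f$ is at least $1-r^{-1/\Delta}=\Omega(1/\Delta)$.

As in~\cite{GLR}, we end each run early. Let $B=\log_r(4/\varepsilon)$. A run starts
from a random mutant. It \emph{fails} when $X=\emptyset$, and it \emph{succeeds}
when $X=V$ or $\psi(X)\ge B$. Its success probability $p$ satisfies
$(1-\varepsilon/4)p\le f\le p$. The final potential is $0$ on failure and at most
$B+1$ on success. By \eqref{eq:drift} and optional stopping, a run has
$O(\Delta p(B+1))$ events in expectation. Resetting the labels costs at most one
operation more than the number of events.

Following~\cite{DKLR}, we repeat runs until $s=\lceil160/\varepsilon^2\rceil$ of
them succeed, and output $s/N$, where $N$ is the number of runs. The variable $N$
has mean $s/p$ and variance at most $s/p^2$. By Chebyshev's inequality,
$N\in(1\pm\varepsilon/4)\,s/p$ with probability at least $9/10$, and in this case
$s/N\in(1\pm\varepsilon)f$. By Wald's identity and $p=\Omega(1/\Delta)$, the
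expected number of operations is
\[
\frac sp\cdot O\big(1+\Delta p(B+1)\big)
=O\big(\Delta\varepsilon^{-2}\log(2/\varepsilon)\big).
\]
Theorem~\ref{thm:dynamic} now gives the stated time in expectation. We stop the
algorithm after ten times that long, which leaves a success probability of at least
$4/5$.
\end{proof}

\end{document}
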